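\documentclass[11pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\def\p{\partial}
\def\b{\bar}
\def\mc{\mathcal}
\def\dd{\sqrt{-1}\,\partial\bar\partial}
\def\tr{\operatorname{tr}}
\def\Jac{\operatorname{Jac}}
\def\e{\epsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Existence of smooth geodesic-Einstein metrics on stable fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove existence theorems of Donaldson-Uhlenbeck-Yau type for smooth geodesic-Einstein metrics on fibrations with fibers of general type. We show that the geodesic-Einstein equation is hypoelliptic when the horizontal distribution is bracket generating, and that solvability is then an open condition. Over a base with an arbitrary K\"ahler metric, we solve the equation for large twists of the polarization by a nondegenerate fiberwise flat line bundle, under a numerical stability condition on the fibers. This applies to every smooth family of curves of genus at least two, pulled back to its Jacobian. As an application, we prove that for two classes of Picard families nonlinear stability is equivalent to the existence of a smooth geodesic-Einstein metric.
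\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

The objects of this paper are triples $(\mc X,M,L)$. Here $\pi:\mc X\to M$ is a holomorphic submersion of compact connected manifolds with connected fibers of dimension $n\geq1$, the base has dimension $m$ and carries a K\"ahler form $\omega=\sqrt{-1}g_{\alpha\b\beta}dz^\alpha\wedge d\b z^\beta$, and $L$ is a relatively ample line bundle. A smooth metric $e^{-\phi}$ on $L$ is admissible if $\dd\phi$ is positive on the fibers. Following Feng, Liu and Wan \cite{FLW}, it is \emph{geodesic-Einstein} if
\begin{align}\label{GE}
\tr_\omega c(\phi):=g^{\alpha\b\beta}\big(\phi_{\alpha\b\beta}-\phi_{\alpha\b j}\phi^{\b ji}\phi_{i\b\beta}\big)=\lambda
\end{align}
for a constant $\lambda$. Greek indices refer to the base and Latin indices to the fibers.

For projectivized vector bundles, (\ref{GE}) is solvable exactly when the Hermitian-Einstein equation is \cite{FLW}, so the theorem of Donaldson, Uhlenbeck and Yau \cite{Don1,UY} applies. For a general triple, it is shown in \cite{FLW} that (\ref{GE}) implies slope inequalities for sub-fibrations, and the converse is left open. In the stable case it reads as follows.

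\medskip
{\bf Problem:} \textsl{Does a nonlinear stable triple carry a geodesic-Einstein metric?}
\medskip

We test stability on all subvarieties that dominate $M$, singular ones included (Definition \ref{stab}).

The closest earlier result is due to Finski \cite{Fin}. He proved that (\ref{GE}), also called the Wess-Zumino-Witten equation, has approximate solutions in $L^1$ if and only if the direct images of $L^k$ are asymptotically semistable. Wan \cite{Wan} studied the associated flow, Wu \cite{Wu} solved the Dirichlet problem in a weak sense, and Zhang \cite{Zhang} obtained lower bounds for the energy. Wan and Wang \cite{WW} studied the flat case $c(\phi)=0$. These works do not derive exact smooth solutions from stability. The obstacle is that the linearization of (\ref{GE}) differentiates only in horizontal directions. For $m=1$, (\ref{GE}) is a homogeneous Monge-Amp\`ere equation, whose Dirichlet problem need not have a smooth solution \cite{LV}.

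Our starting point is that for $m\geq2$ the horizontal distribution of a solution need not be integrable. Call an admissible metric \emph{bracket generating} if iterated brackets of horizontal vector fields span $T\mc X$ everywhere. In Section 1, we show that such a metric can be corrected to an exact solution when its error is small, with polynomial control of all constants (Theorem \ref{post}). A first consequence is

\begin{thm}\label{A}
Suppose that $L$ has a bracket generating geodesic-Einstein metric. Then $(\mc X,M,L)$ is nonlinear stable, and its geodesic-Einstein metric is unique up to an additive constant. Moreover, a smooth geodesic-Einstein metric exists for all K\"ahler forms close to $\omega$ in $C^\infty$ and for all small deformations of the triple.
\end{thm}

In Section 2, we construct such metrics. Let $P$ be a line bundle on $\mc X$ that is numerically trivial on the fibers, and let $p$ be a fiberwise flat metric on it. Each fiber $\mc X_b$ carries the closed semipositive form
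\begin{align}\label{chi}
\chi_b=\sqrt{-1}\,g^{\alpha\b\beta}p_{i\b\beta}\,p_{\alpha\b j}\,dv^i\wedge d\b v^j .
\end{align}
We call $P$ \emph{nondegenerate} if $\chi_b>0$ for all $b\in M$. This condition depends neither on $p$ nor on $\omega$. The model case is the Poincar\'e bundle over the Picard variety of a submanifold of an abelian variety. We say that $\mc X_b$ is \emph{$J$-stable} if
\begin{align}\label{J}
k\,\frac{(c_1(L)^{k-1}[\chi_b])[Z]}{c_1(L)^k[Z]}<n\,\frac{(c_1(L)^{n-1}[\chi_b])[\mc X_b]}{c_1(L)^n[\mc X_b]}
\end{align}
for every irreducible subvariety $Z\subset\mc X_b$ of dimension $0<k<n$. This is the coefficient of $N^2$ in the slope inequality for $L+NP$, before one averages over $M$.

\begin{thm}\label{B}
Let $\omega$ be any K\"ahler form on $M$, and let $P$ be nondegenerate. Suppose that every fiber is of general type and $J$-stable. Then for all large $N$, the line bundle $L+NP$ has a smooth geodesic-Einstein metric, and this metric is bracket generating.
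\end{thm}

No symmetry is assumed here, and the complex structure of the fibers may vary. For curves, condition (\ref{J}) is empty, and we obtain

\begin{cor}\label{C}
Let $S\to B$ be a smooth family of curves of genus at least two over a compact K\"ahler manifold. Let $M=\Jac(S/B)$ and $\mc X=S\times_BM$, and let $P$ be the Poincar\'e bundle of Section \ref{jac}. For every relatively ample $L$ and every K\"ahler form on $M$, the line bundle $L+NP$ has a smooth geodesic-Einstein metric for all large $N$.
\end{cor}

In Section 3, we drop the large parameter and solve the Problem for two classes of triples, which we call \emph{Picard triples}.
\begin{enumerate}
\item[(I)] $\mc X=Y\times M$, where $Y$ is projective of general type and $(M,\omega)$ is a flat complex torus. The polarization is $L=L_0+P$, with $L_0$ ample on $Y$ and $P$ nondegenerate.
\item[(II)] $\mc X=S\times_BM$ is as in Corollary \ref{C}, with $B$ a curve, and $\omega$ is the sum of the Betti form and a K\"ahler form on $B$. The polarization is $L=L_0+NP$, with $L_0$ relatively ample on $S$ and $N\neq0$.
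\end{enumerate}

\begin{thm}\label{D}
A Picard triple admits a smooth geodesic-Einstein metric if and only if it is nonlinear stable. When it is stable, such a metric also exists for every K\"ahler form close to $\omega$.
\end{thm}

In case (I), equation (\ref{GE}) turns out to be Donaldson's $J$-equation \cite{Don2} on $Y$. In case (II), it is the Calabi-Yau equation on $S$. The geodesic-Einstein equation therefore contains instances of both, in addition to the Hermitian-Einstein equation.

We do not settle the Problem for arbitrary triples. Nondegeneracy is a real restriction, since it makes $T_{\mc X/M}$ a smooth quotient of $\pi^*TM$.

The proofs use Yau's theorem \cite{Yau} and the numerical criterion for the $J$-equation. That criterion was conjectured by Lejmi and Sz\'ekelyhidi \cite{LS} and proved by G. Chen \cite{Chen}, Datar and Pingali \cite{DP}, and Song \cite{Song}. A connection between (\ref{GE}) and Hessian quotient equations is also discussed in \cite{Fin}. The plan of building a formal solution and then perturbing it follows Hong \cite{Hong} and Fine \cite{Fine}. Their linearized operators are elliptic and ours is not. We therefore use Kohn's subelliptic estimate \cite{Kohn} and a Nash-Moser iteration with an approximate inverse \cite{Moser,Zeh}.

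\section{Bracket generating metrics and a perturbation theorem}

In this section, we compute the linearization of (\ref{GE}), invert it up to a quadratic error, and prove Theorem \ref{A}.

\subsection{Geodesic-Einstein metrics and stability}
Let $T$ be a closed real $(1,1)$-form on $\mc X$ that is positive on the fibers, for example $T=\dd\phi$. Let $\mc H$ be the $T$-orthogonal complement of the vertical bundle. Viewing $T$ as a Hermitian form, for $e\in T^{1,0}M$ one has
\begin{align}\label{min}
c(T)(e,\b e)=\min\{T(\tilde e,\b{\tilde e}):\ \pi_*\tilde e=e\},
\end{align}
and the minimum is attained only at the lift in $\mc H$. Write $\Lambda(T)=\tr_\omega c(T)$. For a $(1,1)$-form $\gamma$, let $\tr_{\mc H}\gamma$ be its $\omega$-trace on $\mc H$, and let $\tr_V\gamma$ be its $T$-trace on the fibers. By (\ref{min}), $\Lambda$ is concave, and
\begin{align}\label{conc}
\Lambda(T+\gamma)\leq\Lambda(T)+\tr_{\mc H}\gamma
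\end{align}
whenever $T+\gamma$ is positive on the fibers. With $(\bullet)_k=(\bullet)^k/k!$, set $\mu_T=(T)_n\wedge(\omega)_m$. Then
\begin{align}\label{top}
\Lambda(T)\mu_T=(T)_{n+1}\wedge(\omega)_{m-1}.
\end{align}
So the $\mu_T$-average $\lambda$ of $\Lambda(T)$ is unchanged when $T$ is replaced by $T+\dd u$.

\begin{defn}\label{stab}
For an irreducible closed subvariety $\mc Y\subset\mc X$ with $\pi(\mc Y)=M$ and $\dim\mc Y=m+k$, set
$$\lambda_{\mc Y}=\frac{2\pi m}{k+1}\,\frac{(c_1(L)^{k+1}[\omega]^{m-1})[\mc Y]}{(c_1(L)^k[\omega]^m)[\mc Y]}.$$
The triple is \emph{nonlinear stable} if $\lambda_{\mc Y}>\lambda_{\mc X}$ for all such $\mc Y\neq\mc X$.
\end{defn}

These are the slopes of \cite{FLW}, where only sub-fibrations that are smooth outside codimension two in $M$ are used. Let $\mc Y^\circ$ be the dense open set where $\mc Y$ is smooth and submersive over $M$. By (\ref{top}), $\lambda_{\mc Y}$ is the average of $\Lambda(T|_{\mc Y^\circ})$ for $T=\dd\phi$.

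Choose finitely many real vector fields $e_j$ on $M$ with $\sum(e_jw)^2=|\p w|^2_\omega$ for all real functions $w$. They are obtained by cutting off the Gram-Schmidt orthonormalizations of fixed local frames. Let $A_j$ be their horizontal lifts. For $I=(j_1,\dots,j_\nu)$, put $|I|=\nu$ and $A_I=[A_{j_1},[\dots,A_{j_\nu}]]$. Fix a volume form $dV$ on $\mc X$, and define
$$\rho=\mu_T/dV,\qquad f_T=(\Lambda(T)-\lambda)\rho,\qquad \mc D_T=\sum_jA_j^*\rho A_j,$$
with adjoints taken in $L^2(dV)$. Then $\int f_T\,dV=0$, and by (\ref{top}) $f_T$ is a polynomial in $T$.

\begin{lemma}\label{lin}
The derivative of $f_{T+t\dd v}$ at $t=0$ is $-\mc D_Tv+\mc E_Tv$, where $\mc E_T$ is defined by
$$\int w\,\mc E_Tv\,dV=-\int f_T\operatorname{Re}\langle\p^Vv,\p^Vw\rangle_T\,dV$$
and $\p^V$ is the derivative along the fibers. If $f_T=0$, then $\mc D_Tv=-\rho\tr_{\mc H}\dd v$.
\end{lemma}
\begin{proof}
The derivative of $f_T\,dV$ is $\dd v\wedge\Omega$, where
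$$\Omega=(T)_n\wedge(\omega)_{m-1}-\lambda(T)_{n-1}\wedge(\omega)_m$$
is closed. Splitting $T$ into its horizontal and vertical parts gives
$$\gamma\wedge\Omega=\big(\tr_{\mc H}\gamma+(\Lambda(T)-\lambda)\tr_V\gamma\big)\mu_T.$$
By Stokes' theorem, $\int w\,\dd v\wedge\Omega=-\int\operatorname{Re}(\sqrt{-1}\p w\wedge\b\p v)\wedge\Omega$. The first assertion follows by taking $\gamma=\sqrt{-1}\p w\wedge\b\p v$, and the second by taking $\gamma=\dd v$.
\end{proof}

\begin{prop}\label{uniq}
If $L$ has a bracket generating geodesic-Einstein metric $\phi$, then the triple is nonlinear stable, and every geodesic-Einstein metric on $L$ differs from $\phi$ by a constant.
\end{prop}
\begin{proof}
Let $T=\dd\phi$. By (\ref{min}), $\Lambda(T|_{\mc Y^\circ})\geq\lambda$, with equality exactly where $\mc H$ is tangent to $\mc Y^\circ$. Thus $\lambda_{\mc Y}\geq\lambda_{\mc X}$, as in \cite{FLW}. If equality holds, then all $A_j$ are tangent to $\mc Y^\circ$. So are all $A_I$, and hence $\mc Y=\mc X$.

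If $\phi+u$ is another solution, then (\ref{conc}) and Lemma \ref{lin} give $\mc D_Tu\leq0$. This function has integral zero, so it vanishes. Pairing with $u$ gives $A_ju=0$ for all $j$. Hence $A_Iu=0$ for all $I$, and $u$ is constant.
\end{proof}

\subsection{A perturbation theorem}
Fix the smooth fibration $\pi$ and Riemannian metrics on $\mc X$ and $M$. A \emph{datum} consists of complex structures making $\pi$ holomorphic, a K\"ahler form $\omega$, and a form $T$ as above. We call it \emph{$(r,k,R)$-regular} if the following conditions hold.
\begin{itemize}
\item The complex structures, $\omega$ and $T$ have $C^k$ norm at most $R$.
\item The metrics defined by $\omega$ on $M$ and by $T$ on the fibers are at least $R^{-1}$ times the fixed ones.
\item Every covector $\xi$ on $\mc X$ satisfies
\begin{align}\label{hor}
\sum_{|I|\leq r}|\xi(A_I)|^2\geq R^{-1}|\xi|^2.
\end{align}
\end{itemize}

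\begin{thm}\label{post}
Given integers $r,l\geq2$, there are integers $k,\kappa$ with the following property. Let $R\geq2$, and suppose that an $(r,k,R)$-regular datum satisfies $\sup|\Lambda(T)-\lambda|\leq R^{-\kappa}$. Then there is $u\in C^\infty(\mc X)$ with $\|u\|_{C^l}\leq R^{-1}$ such that $T+\dd u$ is positive on the fibers, is bracket generating, and satisfies $\Lambda(T+\dd u)=\lambda$.
\end{thm}

We first fix some notation. Let $\|\cdot\|_s$ be the Sobolev norms. Let $d_0\geq l+r+5$ exceed the number of derivatives of $u$ used in Step 1 below, which depends only on $r$ and $\dim\mc X$. Take an integer $d>d_0+\dim_{\mathbb R}\mc X$, so that $\|u\|_{C^{s+d_0}}\leq C_s\|u\|_{s+d}$ for all integers $s\geq 0$. Put $k=15d+12$.

The letter $K$ denotes numbers of the form $R^C$, where $C$ depends only on $r$, $l$ and the fixed background. For $s+d\leq k$, the symbol $K_s$ has the same meaning. For larger $s$ it denotes a constant that may depend on $s$ and on the datum, but not on $u$.

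We work in a ball $\mc B=\{u\in C^\infty:\|u\|_d\leq R^{-a}\}$. If the exponent $a$ is large enough, independently of $R$, then each $u\in\mc B$ has $\|u\|_{C^l}\leq R^{-1}$. Moreover $T_u=T+\dd u$ satisfies the fiberwise lower bound and (\ref{hor}), with $2R$ in place of $R$.

From now on $A_j$, $\rho$, $\mc D$ and $\mc E$ refer to $T_u$. Put $X_j=\sqrt\rho\,A_j$, so that $\mc D=\sum X_j^*X_j$. The coefficients of these operators are smooth functions of the datum and the $2$-jet of $u$, and their denominators are at least $K^{-1}$. The usual estimates for composite functions give
\begin{align}\label{comp}
\|X_j\|_{C^{s+3}}+\|f_{T_u}\|_s\leq K_s(1+\|u\|_{s+d}),\qquad \|X_j\|_{C^2}+\|f_{T_u}\|_2\leq K.
\end{align}

\begin{lemma}\label{tame}
Let $u\in\mc B$, and let $f$ be smooth with $\int f\,dV=0$. Then $\mc Dv=f$ has a smooth solution with $\int v\,dV=0$, and for all integers $s\geq0$,
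$$\|v\|_0\leq K\|f\|_0,\qquad\|v\|_s\leq K_s\big(\|f\|_s+\|u\|_{s+d}\|f\|_0\big).$$
\end{lemma}
\begin{proof}
\emph{Step 1.} We repeat Kohn's argument \cite{Kohn}, keeping track of the constants. Put $\|v\|_A=\sum\|A_jv\|_0+\|v\|_0$. We claim that
\begin{align}\label{kohn0}
\|A_Iv\|_{\delta-1}\leq K\|v\|_A,\qquad\delta=2^{1-|I|},\quad|I|\leq r.
\end{align}
This is clear for $|I|=1$. Otherwise write $A_I=[A_j,Y]$ and $Q=(1+\Delta_0)^{\delta-1}A_I$, where $\Delta_0\geq0$ is the Laplacian of the fixed metric. The operator $Q$ has order $2\delta-1\leq0$, and
$$\|A_Iv\|^2_{\delta-1}=\langle A_jYv,Qv\rangle-\langle YA_jv,Qv\rangle.$$
In each term, move the outer vector field to the right and commute it with $Q$. Both terms are then bounded by $K(\|Yv\|_{2\delta-1}+\|v\|_A)\|v\|_A$. The constant has the form $K$ because each operator norm involved is bounded by a polynomial in finitely many derivatives of the $A_j$. So (\ref{kohn0}) follows by induction.

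By (\ref{hor}), the tensor $G=\sum_{|I|\leq r}A_I\otimes A_I$ is invertible. Every fixed vector field $Z$ equals $\sum\langle Z,G^{-1}A_I\rangle A_I$, and these coefficients and their first $r$ derivatives are bounded by $K$. From now on let $\delta=2^{1-r}$. We get
\begin{align}\label{kohn}
\|v\|_\delta\leq K\|v\|_A.
\end{align}
Expanding each $A_I$ into products of at most $r$ of the fields $A_j$ also gives $\|dv\|_{1-r}\leq K\sum\|A_jv\|_0$. For $v$ of mean zero, the left side controls $\|v\|_{2-r}$. Now combine (\ref{kohn}) with the interpolation inequality
$$\|v\|_0\leq t\|v\|_\delta+Ct^{-(r-2)/\delta}\|v\|_{2-r},\qquad t=(2K)^{-1}.$$
This gives $\|v\|_0^2\leq K\sum\|X_jv\|_0^2$ for $v$ of mean zero.

The Riesz representation theorem now provides a weak solution with $\|v\|_0\leq K\|f\|_0$. It is smooth by H\"ormander's theorem \cite{Hor}: a sum of squares of bracket generating real vector fields, plus a first order term, is hypoelliptic.

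\emph{Step 2.} Let $D$ be a product of at most $s$ vector fields from a fixed finite family spanning $T\mc X$. For $X=X_j$ one has
$$DX^*X=X^*XD+X^*[D,X]+X[D,X^*]+[[D,X^*],X].$$
The commutators $[D,X]$, $[D,X^*]$ and $[[D,X^*],X]$ have order at most $s$. In each of their terms, a derivative of $v$ of order $\nu\leq s$ is multiplied by at most two factors coming from $X$, which carry at most $s+2-\nu$ derivatives in total. By interpolation and (\ref{comp}), each commutator applied to $v$ has $L^2$ norm at most $K_s\Gamma$, where
$$\Gamma=\|v\|_s+(1+\|u\|_{s+d})\|v\|_0.$$
Apply the identity to $v$, sum over $j$, and pair with $Dv$. Since $X^*=-X-\operatorname{div}X$, we get
$$\sum_j\|X_jDv\|_0^2\leq C_s\|f\|_s\|v\|_s+K_s\Gamma\Big(\sum_j\|X_jDv\|_0+\Gamma\Big).$$
Applying (\ref{kohn}) to $Dv$ and summing over $D$ gives $\|v\|_{s+\delta}\leq K_s(\|f\|_s+\Gamma)$. Finally, the inequality $\|v\|_s\leq t\|v\|_{s+\delta}+C_st^{-s/\delta}\|v\|_0$ with $t=(2K_s)^{-1}$ absorbs the term $\|v\|_s$ in $\Gamma$.
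\end{proof}

\begin{proof}[Proof of Theorem \ref{post}]
Let $S_\theta$ be the spectral projector of $(1+\Delta_0)^{1/2}$ onto $[0,\theta]$. Put $\theta_0=R^b$, with $b$ to be chosen, and $\theta_{j+1}=\theta_j^{5/4}$. Start with $u_0=0$. Given $u_j\in\mc B$, put $f_j=f_{T_{u_j}}$ and solve $\mc Dv_j=f_j$ by Lemma \ref{tame}. Then set
$$w_j=S_{\theta_j}v_j,\qquad u_{j+1}=u_j+w_j.$$
Write $E_j=\|f_j\|_0$ and $U_j(s)=1+\|u_j\|_{s+d}$. As long as $E_j\leq1$, Lemma \ref{tame} and (\ref{comp}) give
\begin{align}\label{it1}
\|w_j\|_d\leq K\theta_j^dE_j,\qquad\|v_j\|_s\leq K_sU_j(s),\qquad U_{j+1}(s)\leq K_s\theta_j^dU_j(s).
\end{align}
By Lemma \ref{lin}, if $u_{j+1}\in\mc B$, then
$$f_{j+1}=\mc D(v_j-w_j)+\mc Ew_j+Q_j,\qquad\|Q_j\|_0\leq K\|w_j\|_{C^2}^2.$$
Here $\|\mc Ew_j\|_0\leq K\|f_j\|_1\|w_j\|_{C^2}$, and $\|f_j\|_1\leq KE_j^{1/2}$ by interpolation and (\ref{comp}). Therefore
\begin{align}\label{it2}
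E_{j+1}\leq K\theta_j^{2d}E_j^{3/2}+K_s\theta_j^{2-s}U_j(s).
\end{align}

Take $s=14d+12$, so that $s+d=k$. We prove by induction that
\begin{align}\label{ind}
u_j\in\mc B,\qquad E_j\leq\theta_j^{-(8d+4)},\qquad U_j(s)\leq\theta_j^{4d+4}.
\end{align}
Assume this up to $j$. Then (\ref{it1}) gives $\|u_{j+1}\|_d\leq K\sum_i\theta_i^{-7d-4}$, which is at most $R^{-a}$ for large $b$. Next, (\ref{it1}) and (\ref{it2}) give
$$E_{j+1}\leq(K+K_s)\theta_j^{-1}\theta_{j+1}^{-(8d+4)},\qquad U_{j+1}(s)\leq K_s\theta_j^{-1}\theta_{j+1}^{4d+4}.$$
So the induction step holds for some $b$ independent of $R$. Since $E_0\leq KR^{-\kappa}$, we can then choose $\kappa$ so that (\ref{ind}) holds for $j=0$.

Now let $s'$ be any even integer. For large $j$ we have $\theta_j\geq K_{s'}$, so by (\ref{it1}) the sequence $U_j(s')\theta_j^{-(4d+4)}$ is eventually nonincreasing. Hence $\|w_j\|_{s'}=O(\theta_j^{4d+4})$, while $\|w_j\|_0=O(\theta_j^{-(8d+4)})$. Interpolation gives $\|w_j\|_{s'/2}=O(\theta_j^{-2d})$. Thus $u_j$ converges in $C^\infty$ to some $u\in\mc B$, and $f_{T_u}=0$.
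\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Stability and uniqueness are Proposition \ref{uniq}. By compactness, brackets of length at most some $r\geq2$ span $T\mc X$. Take $k,\kappa$ from Theorem \ref{post}, and choose $R$ such that the given solution is $(r,k,R/2)$-regular. Every datum close to it in $C^k$ is $(r,k,R)$-regular and has error at most $R^{-\kappa}$, so Theorem \ref{post} applies. A nearby K\"ahler form gives such a datum. So does a small deformation of the triple, once we trivialize it smoothly and extend $\phi$ to a smooth family of metrics.
\end{proof}

\section{Stability of the fibers and existence of geodesic-Einstein metrics}

In this section, we show that a nondegenerate twist makes the horizontal distribution bracket generating. We then prove Theorem \ref{B} and Corollary \ref{C}.

\subsection{Twisting by a fiberwise flat line bundle}
Let $P$ be numerically trivial on the fibers. Solving the $\p\b\p$-equation on each fiber gives a smooth metric $p$ with $p_{i\b j}=0$, unique up to a function on $M$. The forms $p_{i\b\beta}dv^i$ are then holomorphic $1$-forms on the fibers. So $\chi_b$ is closed, and it is positive exactly when these forms generate the cotangent bundle of $\mc X_b$.

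For a real vector $e\in T_bM$, let $\sigma_e$ be the restriction to $\mc X_b$ of the contraction of $\dd p$ with any lift of $e$. It is the real part of a holomorphic $1$-form. Given a K\"ahler form $\alpha$ on $\mc X_b$, define a vector field $V_e$ on $\mc X_b$ by $\iota_{V_e}\alpha=-\sigma_e$.

Let $\varphi$ be an admissible metric on $L$, let $\psi\in C^\infty(M)$, and put
$$T=\dd(\varphi+Np+N^2\psi).$$
The horizontal lifts for $T$ are
\begin{align}\label{lift}
A_j=A_j^\varphi+NV_j,
\end{align}
where $A_j^\varphi$ are the lifts for $\varphi$, and $V_j=V_{e_j}$ is computed with $\alpha=\dd\varphi|_{\mc X_b}$. Put $\e=1/N$ and $\Delta=\tr_\omega\dd$. Expanding (\ref{GE}) gives
\begin{align}\label{exp}
\e^2\Lambda(T)=\Delta\psi-\tr_\alpha\chi_b+\e\tr_{\mc H_\varphi}\dd p+\e^2\tr_\omega c(\varphi).
\end{align}

\begin{lemma}\label{brack}
Suppose that $Y=\mc X_b$ is of general type and that $\chi_b>0$. Then, for every K\"ahler form $\alpha$ on $Y$, the iterated brackets of length at least two of the fields $V_e$ span $TY$ at every point.
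\end{lemma}
\begin{proof}
The fields $V_e$ span $TY$ because $\chi_b>0$. They preserve $\alpha$ because $\sigma_e$ is closed. Put $h_{ee'}=\alpha(V_e,V_{e'})$. Up to sign, $[V_e,V_{e'}]$ is the Hamiltonian field of $h_{ee'}$. The bracket of $V_e$ with the Hamiltonian field of $F$ is the Hamiltonian field of $V_eF$. Let $\mc A$ be the algebra generated by the constants, the $h_{ee'}$, and their iterated derivatives along the fields $V_e$. It suffices to show that the differentials of the elements of $\mc A$ span $T_y^*Y$ at each point $y$.

Suppose that they span a space of dimension $k$. Choose real coordinates $x_1,\dots,x_{2n}$ centered at $y$ with $x_1,\dots,x_k\in\mc A$. Let $\hat{\mc A}$ be the closure in $\mathbb R[[x_1,\dots,x_{2n}]]$ of the Taylor series of the elements of $\mc A$. It contains $\mathbb R[[x_1,\dots,x_k]]$ and is preserved by each $V_e$. We claim that
\begin{align}\label{formal}
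\hat{\mc A}=\mathbb R[[x_1,\dots,x_k]].
\end{align}
Otherwise, $\hat{\mc A}$ contains a nonzero series $F$ with $F(x_1,\dots,x_k,0)=0$. Its lowest homogeneous part $F_\nu$, of degree $\nu\geq1$, depends on some $x_i$ with $i>k$. Apply $\nu-1$ of the fields $V_e$ to $F$. The result lies in $\hat{\mc A}$, and its linear part is the derivative of $F_\nu$ along the corresponding constant vectors $V_e(y)$. These vectors span $T_yY$, so they can be chosen to make this linear part involve $x_i$. This contradicts the definition of $k$.

Now consider the Gauss map
$$\gamma(y')=\{e\in T_bM:\sigma_e(y')=0\}.$$
Up to complex conjugation, it is the holomorphic map from $Y$ to a Grassmannian defined by the forms $p_{i\b\beta}dv^i$. It pulls the Pl\"ucker bundle back to $K_Y$. Since $K_Y$ is big, $\gamma$ is generically finite.

On the other hand, $\gamma(y')$ is the kernel of the skew form $h(y')$, which has constant rank $2n$. So near $y$ the components of $\gamma$ are smooth functions of the $h_{ee'}$, and their Taylor series lie in $\hat{\mc A}$. If $k<2n$, then by (\ref{formal}) all $2n\times2n$ minors of the Jacobian of $\gamma$ vanish to infinite order at $y$. They are real analytic in holomorphic charts, so they vanish near $y$. This contradicts generic finiteness. Hence $k=2n$.
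\end{proof}

\subsection{Large twists}
We use the following theorem in Song's form; see also \cite{Chen,DP}.

\begin{thm}[{\cite[Corollary 1.2]{Song}}]\label{song}
Let $Y$ be a compact K\"ahler manifold of dimension $n$, with a K\"ahler class $\mathfrak a$ and a K\"ahler form $\chi$. The class $\mathfrak a$ contains a K\"ahler form $\alpha$ with $\tr_\alpha\chi$ constant if and only if
$$k\,\frac{(\mathfrak a^{k-1}[\chi])[Z]}{\mathfrak a^k[Z]}<n\,\frac{(\mathfrak a^{n-1}[\chi])[Y]}{\mathfrak a^n[Y]}$$
for all irreducible $Z\subset Y$ of dimension $0<k<n$. The form $\alpha$ is unique.
\end{thm}

\begin{proof}[Proof of Theorem \ref{B}]
\emph{Step 1. The leading term.} By Theorem \ref{song}, there is a unique K\"ahler form $\alpha_b\in2\pi c_1(L|_{\mc X_b})$ such that $\tr_{\alpha_b}\chi_b$ is a constant $c_b$. The linearization of $-\tr_\alpha\chi_b$ at $\alpha_b$ is a second order elliptic operator $\Box_b$. It satisfies
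$$(\Box_bu)\,(\alpha_b)_n=\dd u\wedge\big(c_b(\alpha_b)_{n-1}-\chi_b\wedge(\alpha_b)_{n-2}\big),$$
where the last term is absent if $n=1$. The form in parentheses is closed. So $\Box_b$ is self-adjoint, its kernel consists of the constants, and its image consists of the functions of mean zero.

By the implicit function theorem and uniqueness, $\alpha_b$ depends smoothly on $b$. Hence there is an admissible metric $\varphi_0$ on $L$ with $\dd\varphi_0|_{\mc X_b}=\alpha_b$ for all $b$. Choose $\psi_0\in C^\infty(M)$ such that $\Delta\psi_0-c_b$ is constant on $M$.

\emph{Step 2. A formal solution.} Every $F\in C^\infty(\mc X)$ can be written as
\begin{align}\label{dec}
F=\mathrm{const}+\Delta\psi+\Box_bu,\qquad\psi\in C^\infty(M),\quad u\in C^\infty(\mc X).
\end{align}
Indeed, the first two terms account for the fiberwise average of $F$, and the third for the rest. Fix an integer $\nu$, and substitute
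$$\varphi=\varphi_0+\sum_{i=1}^\nu\e^iu_i,\qquad\psi=\sum_{i=0}^\nu\e^i\psi_i$$
into the right side of (\ref{exp}), which is smooth in $\e$ near $0$. Its value at $\e=0$ is constant. For $1\leq i\leq\nu$, its $i$-th Taylor coefficient is $\Delta\psi_i+\Box_bu_i$ plus a function determined by the terms of lower index. By (\ref{dec}), we can make these coefficients constant one after another. The resulting form $T_N=\dd(\varphi+Np+N^2\psi)$ satisfies
\begin{align}\label{err}
\sup|\Lambda(T_N)-\lambda_N|\leq C_\nu N^{1-\nu},
\end{align}
where $\lambda_N$ is the average of $\Lambda(T_N)$. Each $C^k$ norm of $T_N$ is $O(N^2)$, and the restrictions of $T_N$ to the fibers converge to the $\alpha_b$.

\emph{Step 3. The bracket condition.} Put $W_j=\e A_j$. By (\ref{lift}), these fields are smooth in $\e$ near $0$. At $\e=0$ they equal the vertical fields $V_j^0$ defined by the forms $\alpha_b$. By Lemma \ref{brack} and compactness, there is an $r$, independent of $\nu$, such that the brackets $V^0_I$ with $2\leq|I|\leq r$ span the vertical bundle.

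Split $T\mc X$ by means of $\varphi_0$. The vertical part of $W_I$ is $V_I^0+O(\e)$. Its horizontal part is the lift of $\pi_*W_I=\e^{|I|}e_I$, where $e_I$ is the corresponding bracket on $M$. For a covector $\xi=\xi_V+\xi_H$, put $\Sigma=\sum_{|I|\leq r}|\xi(W_I)|$. The brackets with $|I|\geq2$ and those with $|I|=1$ give, respectively,
$$|\xi_V|\leq C\big(\Sigma+\e|\xi_V|+\e^2|\xi_H|\big),\qquad\e|\xi_H|\leq C\big(\Sigma+|\xi_V|\big).$$
For small $\e$, it follows that $|\xi_V|+\e|\xi_H|\leq C\Sigma$. Since $W_I=\e^{|I|}A_I$, we conclude that $|\xi|\leq C\sum_{|I|\leq r}|\xi(A_I)|$, with $C$ independent of $N$.

\emph{Step 4. The exact solution.} Take $k$ and $\kappa$ from Theorem \ref{post} for this $r$ and for $l=2$, and choose $\nu=3\kappa+2$. For large $N$, the form $T_N$ gives an $(r,k,N^3)$-regular datum. By (\ref{err}), its error is at most $N^{-3\kappa}$. Theorem \ref{post} then gives a function $u$ such that $\varphi+Np+N^2\psi+u$ is a bracket generating geodesic-Einstein metric on $L+NP$.
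\end{proof}

\subsection{Families of curves}\label{jac}
Let $S\to B$ be a smooth family of curves of genus $g\geq2$, and let $M=\Jac(S/B)$. Fix a symmetric relatively ample line bundle $H$ on $M$, trivialized along the zero section. We recall the standard description of its curvature (see \cite{Mok,DGH}).

Over a small open set $U\subset B$, the period lattice identifies $M|_U$ with $U\times\mathbb R^{2g}/\mathbb Z^{2g}$. The constant sections are holomorphic, and their images are called the Betti leaves. The bundle $H$ has a metric whose curvature $\Theta$, the Betti form, has constant coefficients in the second factor and is positive on the fibers. Locally $\Theta=\sqrt{-1}\sum_k\zeta_k\wedge\b\zeta_k$. Here the $(1,0)$-forms $\zeta_k$ vanish on the Betti leaves and are combinations of the differentials of the coordinates on $\mathbb R^{2g}$, with coefficients in $C^\infty(U)$. For every K\"ahler form $\omega_B$ on $B$, the form $\Theta+\omega_B$ is K\"ahler on $M$.

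Let $a:S\to M$ send $y\in S_s$ to the class of $(2g-2)y-K_{S_s}$. On $\mc X=S\times_BM$, define
$$P=(a+\mathrm{id})^*H-a^*H-\pi^*H,$$
where $(a+\mathrm{id})(y,w)=a(y)+w$. The forms $\zeta_k$ are additive. So the induced metric on $P$ has curvature
\begin{align}\label{poin}
\sqrt{-1}\sum_k\big(a^*\zeta_k\wedge\b\zeta_k+\zeta_k\wedge a^*\b\zeta_k\big).
\end{align}

\begin{proof}[Proof of Corollary \ref{C}]
The form (\ref{poin}) vanishes on the fibers of $\pi$. The forms $a^*\zeta_k$ restrict to a basis of $H^0(S_s,K_{S_s})$, which has no base points. So $P$ is nondegenerate. The fibers are of general type and (\ref{J}) is empty, so Theorem \ref{B} applies.
\end{proof}

\section{A special class of fibrations: the Picard triples}

In this section, we reduce (\ref{GE}) on a Picard triple to an elliptic equation and prove Theorem \ref{D}.

\subsection{Invariant metrics}
We treat both cases together by writing $\mc X=S\times_BM$. In case (I), $B$ is a point, $S=Y$, and $\zeta_k=dz^k$ for orthonormal linear coordinates $z^k$ on $M$. In both cases, $L$ has a metric with curvature
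\begin{align}\label{inv}
T=\alpha+\beta+\sqrt{-1}\sum_k\big(\eta_k\wedge\b\zeta_k+\zeta_k\wedge\b\eta_k\big),
\end{align}
where $\alpha\in2\pi c_1(L_0)$ is any closed $(1,1)$-form on $S$ that is positive on the fibers over $B$. In case (I), this follows from the K\"unneth formula. There $\beta$ is a constant form on $M$, and the $\eta_k$ are holomorphic $1$-forms that generate $T^*Y$. In case (II), it follows from (\ref{poin}), with $\beta=0$ and $\eta_k=Na^*\zeta_k$. We call metrics with curvature (\ref{inv}) \emph{invariant}. Put $\chi=\sqrt{-1}\sum\eta_k\wedge\b\eta_k$. This is a global form on $S$, positive on the fibers.

\begin{lemma}\label{red}
For an invariant metric,
\begin{align}\label{redeq}
\Lambda(T)=\tr_\omega\beta+\tr_{\omega_B}c(\alpha)-\tr_\alpha\chi,
\end{align}
where the last trace is taken on the fibers, and the middle term is absent in case (I). Every invariant metric is bracket generating. If $L$ has a geodesic-Einstein metric, then it has an invariant one.
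\end{lemma}
\begin{proof}
We use (\ref{min}). Take the orthonormal frame of $T^{1,0}M$ that consists of the vectors tangent to the fibers of $M\to B$ and dual to the $\zeta_k$, together with a vector tangent to the Betti leaf in case (II).

The lifts of the vector dual to $\zeta_k$ are parametrized by vertical vectors $w$ of $S$. On such a lift, $T-\beta$ takes the value $\alpha(w,\b w)+2\operatorname{Re}\eta_k(w)$, whose minimum is $-|\eta_k|^2_\alpha$. On the lifts of the Betti vector all $\zeta_k$ vanish, so $T=\alpha$ there, and the minimum is $\tr_{\omega_B}c(\alpha)$. This proves (\ref{redeq}).

Next, fix $s\in B$. A translation invariant vector field $e$ on $M_s$ has horizontal lift $e+V_e$ along $S_s\times M_s$, where $V_e$ does not depend on the point of $M_s$. So the brackets of length at least two of these lifts are the brackets of the $V_e$. By Lemma \ref{brack}, they span the vertical bundle. Together with $\mc H$, they span $T\mc X$.

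Finally, suppose that $T+\dd u$ is geodesic-Einstein. Over a small open set of $B$, the compact torus of constant sections of $M\to B$ acts holomorphically on $M$ and on $\mc X$. It preserves $\omega$ and $T$. The average $\hat u$ of $u$ under this action is a global smooth function on $S$. By concavity, $\Lambda(T+\dd\hat u)\geq\lambda$. The average of the left side is $\lambda$, so equality holds everywhere.
\end{proof}

\subsection{The correspondence}
Theorem \ref{D} is contained in the following statement.

\begin{thm}\label{corr}
For a Picard triple, the following are equivalent.
\begin{enumerate}
\item $L$ has a smooth geodesic-Einstein metric with respect to $\omega$.
\item $L$ has a smooth geodesic-Einstein metric with respect to every K\"ahler form in a $C^\infty$ neighborhood of $\omega$.
\item $(\mc X,M,L)$ is nonlinear stable.
\item $\lambda_{Z\times_BM}>\lambda_{\mc X}$ for every irreducible subvariety $Z\subsetneq S$ that dominates $B$.
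\end{enumerate}
\end{thm}
\begin{proof}
If (1) holds, then Lemma \ref{red} gives a bracket generating solution, and Theorem \ref{A} gives (2) and (3). The implications (2)$\Rightarrow$(1) and (3)$\Rightarrow$(4) are trivial. It remains to prove (4)$\Rightarrow$(1).

\emph{Case (I).} Let $Z\subset Y$ have dimension $k>0$. Applying (\ref{redeq}) on the regular part of $Z$ and averaging, we get
$$\lambda_{Z\times M}=\tr_\omega\beta-k\,\frac{([\alpha]^{k-1}[\chi])[Z]}{[\alpha]^k[Z]}.$$
So (4) implies the numerical condition of Theorem \ref{song}. That theorem gives $\alpha$ with $\tr_\alpha\chi$ constant. By (\ref{redeq}), the corresponding invariant metric is geodesic-Einstein.

\emph{Case (II).} Put $\lambda=\lambda_{\mc X}$. On the surface $S$,
$$(\alpha-\lambda\omega_B)^2=2(\tr_{\omega_B}c(\alpha)-\lambda)\,\alpha\wedge\omega_B,\qquad\chi\wedge\omega_B=(\tr_\alpha\chi)\,\alpha\wedge\omega_B.$$
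By (\ref{redeq}), an invariant metric is therefore geodesic-Einstein if and only if
\begin{align}\label{CY}
(\alpha-\lambda\omega_B)^2=2\chi\wedge\omega_B.
\end{align}
The right side is a smooth positive volume form. The two sides have the same integral, because $\lambda$ is the average of (\ref{redeq}) against $\alpha\wedge\omega_B$. So the real divisor class $\mathfrak a=[\alpha]-\lambda[\omega_B]$ has positive square. It also has positive degree on the fibers.

For an irreducible curve $Z\subset S$ that dominates $B$, one has $\lambda_{Z\times_BM}=\int_Z\alpha\big/\int_Z\omega_B$. Thus (4) says that $\mathfrak a[Z]>0$. By the Nakai-Moishezon criterion for real divisors \cite{CP}, $\mathfrak a$ is a K\"ahler class. By Yau's theorem \cite{Yau}, it contains a K\"ahler form $\alpha'$ with $\alpha'^2=2\chi\wedge\omega_B$. Then $\alpha=\alpha'+\lambda\omega_B$ is positive on the fibers and solves (\ref{CY}).
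\end{proof}

\begin{rem}
Both alternatives occur on the same fibration. Take $Y=C\times C$ for a curve $C$ of genus at least two, let $M=\operatorname{Pic}^0(Y)$, and let $P$ be the Poincar\'e bundle.

If $L_0$ comes from a polarization of the Albanese variety, then for a suitable flat $\omega$ the class $[\chi]$ is proportional to $c_1(L_0)$. Condition (\ref{J}) then reads $k<n$, so the triple is stable.

On the other hand, the diagonal has negative self-intersection, so some nef and big class is orthogonal to it. As the ray of $L_0$ approaches this class, (\ref{J}) fails for the diagonal. The corresponding triples have no geodesic-Einstein metric.
\end{rem}

\end{document}
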